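\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}[thm]{Condition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}
\let\le\leqslant
\let\ge\geqslant
\let\mf\mathfrak
\newcommand\Z{\mathbb Z}
\newcommand\g{\mf g}
\newcommand\m{\mf m}
\newcommand\Gsc{G_{\mathrm{sc}}}
\newcommand\Gad{G_{\mathrm{ad}}}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\Ad{Ad}
\DeclareMathOperator\Lie{Lie}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\tr{tr}

\title[Relative normal structure of Chevalley groups]
{Sharp exponents in the relative normal structure of Chevalley groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G(R)$ be a Chevalley group over a commutative ring, with an irreducible root
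system $\Phi$ of rank at least 2 and the usual restrictions on the structure
constants. Let $H$ be a subgroup normalized by the relative elementary group
$E(R,I)$, and let $J$ be the smallest ideal modulo which $H$ is central. We prove
that $H$ contains $E(R,I^5J)$. The exponent drops to 4 if 2 is invertible, and to 3
if an explicit integer $d(\Phi)$ is invertible. For algebras over a field these
exponents are best possible in every admissible type and characteristic, except
perhaps for type $A_{2j}$ in characteristic 2. The case $I=R$ is the normal
structure theorem. As a consequence we obtain a sandwich theorem for subnormal
subgroups of Chevalley groups of all types.
\end{abstract}

\maketitle

\section*{Introduction}

This article extends the normal structure theorem for Chevalley groups to subgroups
normalized by a relative elementary subgroup, and determines how much is lost in
doing so. Let $G$ be a Chevalley--Demazure group scheme whose root system $\Phi$ is
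reduced, irreducible and of rank at least 2, and let $R$ be a commutative ring. The
main theorem of Stepanov's paper~\cite{Step} says that, under
Condition~\ref{Const} below, every subgroup of $G(R)$ normalized by $E(R)$ lies
between $E(R,J)$ and $C(R,J)$ for a unique ideal $J$. We replace $E(R)$ by $E(R,I)$
for an arbitrary ideal $I$.

\begin{defn}
The relative normal structure of $G(R)$ is \emph{standard with exponent $m$} if, for
every ideal $I$ and every subgroup $H\le G(R)$ normalized by $E(R,I)$, there is an
ideal $J$ with
$$E(R,I^mJ)\le H\le C(R,J).$$
\end{defn}

Under the same condition on $R$, Theorem~\ref{Main} establishes this property with
$$
m=5\ \text{ always},\qquad m=4\ \text{ if }2\in R^*,\qquad
m=3\ \text{ if }d(\Phi)\in R^*.
$$
The integer $d(\Phi)$ is tabulated in Section~1; for the exceptional types it is 6
or 30. Theorem~\ref{Sharp} shows that none of the three exponents can be lowered.
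For example, for groups of type $E_8$ over algebras over a field of characteristic
$p$, the least exponent is 5 for $p=2$, is 4 for $p=3,5$, and is 3 otherwise. The one
case where we do not find the least exponent is type $A_{2j}$ in characteristic 2.

The case $I=R$ goes back to Vaserstein~\cite{VasChev}. It was extended to
noninvertible structure constants by Abe~\cite{Abe}, and to isotropic groups
in~\cite{StavStep,Dan}; we do not pursue these two directions. Proper ideals $I$
arise in the study of subnormal subgroups. For $\mathrm{GL}_n$ they were treated by
Wilson~\cite{Wilson}, Bak~\cite{Bak}, Vaserstein~\cite{Vas86} and
Vavilov~\cite{Vav90}, who reached $m=5$; see also~\cite{Vav19}. The value $m=4$ for
$\mathrm{GL}_n$ is sometimes attributed to~\cite{Vas90}, whose precise statement we
have not been able to consult. We therefore claim no novelty for the upper bounds 4
and 5 in type $A$. Note, however, that by Theorem~\ref{Sharp} the exponent 4, in the
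sense defined above, fails for even $n\ge4$ in characteristic 2. Unitary groups were
studied by Zhang~\cite{Zhang}, You~\cite{You} and Preusser~\cite{Pre}. The last
paper does not require 2 to be invertible, and it gives the exponent 12 in rank 3
and 10 in higher ranks. For general Chevalley groups the problem is named as a goal
in the final section of~\cite{VZ}. We know of no published solution for an
exceptional type, and of no earlier proof of the exponent 3 for any type.

The proof has two stages. In the first one we obtain some exponent, with no control
of its size. Here we follow the plan of~\cite{Step}: factor out the level, and treat
separately the subgroups that are noncentral over a residue field and those that lie
under the radical. In the former case a root unipotent is extracted by means of one
of the ``good'' elements of~\cite{Step}.

In the second stage the first result is used only to discard error terms. Once $H$
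contains $E(R,I^nJ)$ for some $n$, we may calculate by successive approximation
along the ideals $I^jJ$, where group commutators become Lie brackets. The exponent
is then governed by the number of operators $\ad x$ whose products span all linear
maps of the Lie algebra. Approximation alone would cost one more commutator, needed
to pass from a congruence subgroup to an elementary one. We avoid this loss by
arranging that the last commutator can be evaluated by the Chevalley formula. The
same linear problem yields the lower bounds.

\section{Notation}

Rings are commutative and unital. We write ${}^xy=xyx^{-1}$ and
$[x,y]=xyx^{-1}y^{-1}$, so that
\begin{equation}\label{Ident}
[xy,z]={}^x[y,z]\cdot[x,z],\qquad [x,yz]=[x,y]\cdot{}^y[x,z].
\end{equation}

Fix a split maximal torus $T$ of $G$ and opposite Borel subgroups $B=TU$ and $B^-$.
For an ideal $\mf a$, the group $E(\mf a)$ is generated by the $x_\alpha(a)$ with
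$\alpha\in\Phi$, $a\in\mf a$, and $E(R,\mf a)$ is its normal closure in $E(R)$. The
groups $G(R,\mf a)$ and $C(R,\mf a)$ are the preimages in $G(R)$ of the identity and
of the center of $G(R/\mf a)$.

Let $\Gsc$ and $\Gad$ be the simply connected and the adjoint scheme of type $\Phi$.
The latter acts on $G$, and for $h\in\Gad(R)$, $y\in G(R)$ we put
$[h,y]={}^hy\cdot y^{-1}\in G(R)$. The center of $G(R)$ is the kernel of
$G(R)\to\Gad(R)$, see~\cite{AH}. Hence for a subset $H\subseteq G(R)$ there is a
smallest ideal $J$ with $H\subseteq C(R,J)$. It is generated by the values of the
augmentation ideal of $\Z[\Gad]$ on $H$. We call it the \emph{upper level} of $H$.
The upper level of a single element is finitely generated.

Put $\g=\Lie(\Gsc)$ and $\g'=\Lie(\Gad)$; a subscript denotes extension of scalars.
These Lie rings have the same Chevalley root vectors $e_\alpha$, with
$[e_\alpha,e_\beta]=N_{\alpha\beta}e_{\alpha+\beta}$, and $[\g,\g']\subseteq\g$. The
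Cartan part $\mf h$ of $\g$ is spanned by the coroots
$h_\alpha=[e_\alpha,e_{-\alpha}]$, and already by those with $\alpha$ long. On the
Cartan part of $\g'$ the simple roots form a system of coordinates. The coefficient
of $e_\alpha$ in a vector $v$ is denoted by $v_\alpha=e_\alpha^*(v)$, and
$P_\alpha=e_\alpha\otimes e_\alpha^*$ is the corresponding projector. Recall that
\begin{equation}\label{sl2}
\Ad(x_\alpha(1))e_{-\alpha}=e_{-\alpha}+h_\alpha-e_\alpha.
\end{equation}

Let $\theta$ be the highest root and $h^\vee$ the dual Coxeter number. The
\emph{degree} of a root $\gamma$ is $\gamma(h_\theta)$. Only $\pm\theta$ have degree
$\pm2$, and there are $2h^\vee-4$ roots of degree 1. Up to signs,
$\ad e_{\pm\theta}$ maps the root vectors of degree $\mp1$ bijectively onto those of
degree $\pm1$. By $(\ ,\ )$ we denote the Killing form divided by $2h^\vee$. It is
integral on $\g$, and we have $(e_\theta,e_{-\theta})=1$ and
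$(h_\theta,x)=\theta(x)$ for $x\in\mf h$.

The following table defines $d(\Phi)$. Its last column is explained in
Section~\ref{LieSec}.
$$
\begin{array}{c|c|c|c}
\Phi&h^\vee&d(\Phi)&\lambda\\ \hline
A_l&l+1&2(l+1)&l+1,\ \text{and }2\text{ if }l\ge3\\
B_l&2l-1&2(2l-1)(2l-3)&2l-3,\ 4\\
C_l&l+1&2(l+1)(l+2)&l+2,\ 1\\
D_l&2l-2&2(l-1)(l-2)&2l-4,\ 4\\
E_6&12&6&6\\
E_7&18&6&8\\
E_8&30&30&12\\
F_4&9&30&5\\
G_2&4&30&10/3
\end{array}
$$

All ground rings and fields are subject to the hypothesis of~\cite{Step}.

\begin{cond}\label{Const}
For $\Phi=B_l,C_l,F_4$ the element $2$ is invertible. For $\Phi=G_2$ the element $3$
is invertible and $\mathbb F_2$ is not a residue field.
\end{cond}

The last requirement means that the elements $u^2-u$, $u\in R$, generate the unit
ideal. We call $m$ \emph{admissible} for $R$ if $m=5$, or $m=4$ and $2\in R^*$, or
$m=3$ and $d(\Phi)\in R^*$. Both Condition~\ref{Const} and admissibility pass to
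$R$-algebras and to all sufficiently large finitely generated subrings of $R$.

\section{Basic facts}

The first lemma collects the structure results that we use without proof. Item~(1)
is the standard commutator formula~\cite{VasChev}. Item~(2)
is~\cite[Theorem~3.1]{HVZ}, restated in the introduction of~\cite{VZ}. Items~(3)
and~(4) are Lemma~3.1 and Corollary~4.5 of~\cite{Step}.

\begin{lem}\label{Known}
Let $\mf a,\mf b$ be ideals of $R$ and let $H\le G(R)$ be normalized by $E(R)$.
\begin{enumerate}
\item $[G(R,\mf a),E(R)]\le E(R,\mf a)$.
\item $E(R,\mf{ab})\le[E(\mf a),E(\mf b)]$.
\item The set $\{r\in R\mid x_\alpha(r)\in H\}$ is an ideal independent of $\alpha$.
\item If $R$ is a field and $H$ is not central, then $E(R)\le H$.
\end{enumerate}
\end{lem}

Call a passage from a root $\mu$ to a root $\mu+\alpha$ a \emph{step} if
$\alpha\in\Phi$ and $N_{\alpha\mu}$ is invertible by virtue of
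Condition~\ref{Const}.

\begin{lem}\label{Roots}
From every root $\mu\ne\theta$ there is a step with $\alpha>0$. Every root can be
reached from every other root by a sequence of steps. In particular, $\g_R$ is
perfect and is generated as an ideal by any $e_\mu$.
\end{lem}

\begin{proof}
A passage fails to be a step only if $\Phi=G_2$ and the roots
$\alpha,\mu,\mu+\alpha$ are all short. In particular, steps are reversible. If
$-\mu$ is not simple, then $\mu+\alpha\in\Phi$ for a simple root $\alpha$. If $-\mu$
is simple, take for $\alpha$ the sum of $-\mu$ and an adjacent simple root. This
proves the first claim except for the short roots of $G_2$. Let $a$ and $b$ be the
short and the long simple root of $G_2$. For $\mu=2a+b$, $a+b$, $a$, $-a$, $-a-b$,
$-2a-b$ take $\alpha=a$, $2a+b$, $b$, $a+b$, $b$, $3a+b$ respectively. Thus every
root is joined to $\theta$, and the rest follows.
\end{proof}

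Let $A_+$ be the augmentation ideal of $\Z[G]$, and let
$\mf a^2\subseteq\mf b\subseteq\mf a$. An element $c\in G(R,\mf a)$, regarded as a
homomorphism $\Z[G]\to R$, induces a map $A_+/A_+^2\to\mf a/\mf b$. This defines a
$\Gad(R)$-equivariant homomorphism
\begin{equation}\label{Log}
G(R,\mf a)\to\Lie(G)\otimes\mf a/\mf b
\end{equation}
with kernel $G(R,\mf b)$, which takes $x_\alpha(a)$ to $ae_\alpha$. We write
$c\equiv1+v\pmod{\mf b}$ if $v\in\Lie(G)\otimes\mf a$ represents the image of $c$.
In this case $\Ad c-1\equiv\ad v\pmod{\mf b}$. If $G=\Gsc$, then by~\eqref{sl2} the
restriction of~\eqref{Log} to $E(R,\mf a)$ is surjective.

\begin{lem}\label{Comm}
Let $\mf a,\mf b$ be any ideals, $c\in\Gad(R,\mf a)$, $y\in G(R,\mf b)$, and
$y\equiv1+x\pmod{\mf b^2}$. Then $[c,y]\in G(R,\mf{ab})$ and
$$[c,y]\equiv1+(\Ad c-1)x\pmod{\mf{ab}^2}.$$
\end{lem}

\begin{proof}
Let $A'_+$ be the augmentation ideal of $\Z[\Gad]$. The commutator morphism
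$\Gad\times G\to G$ is trivial on both factors, so its comorphism maps $A_+$ into
$A'_+\otimes A_+$. The induced map $A_+/A_+^2\to A'_+\otimes A_+/A_+^2$ is the
transpose of the differential in the second argument. This differential is
$\Ad g-1$, where $g$ is the generic element of $\Gad$. It remains to evaluate at
$(c,y)$.
\end{proof}

\section{Extraction of unipotents with an unspecified exponent}

In this section $G=\Gad$, the ring $R$ is finitely generated, $H\le G(R)$ is
normalized by $E(R,I)$, and $J$ is the upper level of $H$. First we show that one
root unipotent gives a whole relative elementary group.

\begin{lem}\label{Spread}
If $x_\theta(r)\in H$, then $E(R,rI^n)\le H$ for some $n$.
\end{lem}

\begin{proof}
Say that a root $\alpha$ is reached if $x_\alpha(rI^n)\subseteq H$ for some $n$. By
Lemma~\ref{Known}(2) it suffices to reach all roots. Below $t$ runs over $I$.

Let $\Phi\ne C_l$, where $B_2$ is counted as $C_2$. The long roots form an
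irreducible simply laced system of rank at least 2, so all of them are reached by
repeated commutation with long root elements $x_\alpha(t)$. Let $\beta$ be long,
$\gamma$ short, $\beta+\gamma\in\Phi$, and $a\in rI^n$ with $n$ large. Remove the
long root factors from $[x_\beta(a),x_\gamma(t)]$. In the doubly laced case this
gives $x_{\beta+\gamma}(\pm at)\in H$. For $G_2$ it gives
$y(a,t)=x_{\beta+\gamma}(\pm at)x_{\beta+2\gamma}(\pm at^2)\in H$, and hence
$$
y(au,t)^{-1}y(a,ut)=x_{\beta+2\gamma}\bigl(\pm at^2(u^2-u)\bigr)\in H
\qquad(u\in R).
$$
The elements $u^2-u$ generate the unit ideal, and the ideal generated by the $t^2$
contains a power of $I$. So the short roots are reached as well.

Let $\Phi=C_l$. With $\beta,\gamma$ as above, $x_\beta(a)\in H$ implies
$$
[x_\beta(a),x_\gamma(t)]\,[x_\beta(a),x_\gamma(-t)]^{-1}
=x_{\beta+\gamma}(\pm2at)\in H.
$$
If $\delta,\gamma$ are short and $\delta+\gamma$ is long, then
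$[x_\delta(a),x_\gamma(t)]=x_{\delta+\gamma}(\pm2at)$. Since $2\in R^*$, we can pass
from a root to any root of the other length at an acute angle to it. In this way all
roots are reached.
\end{proof}

The element $y$ in the next proof is the good element of~\cite[\S5]{Step} attached
to the longest element $w_0$ of the Weyl group.

\begin{lem}\label{Residue}
Suppose that a maximal ideal $\m$ contains neither $I$ nor $J$. Then
$x_\theta(r)\in H$ for some $r\ne0$.
\end{lem}

\begin{proof}
The image of $H$ in $G(R/\m)$ is noncentral and normalized by $E(R/\m)$. By
Lemma~\ref{Known}(4) some $h\in H$ is congruent modulo $\m$ to a representative
$\dot w_0\in E(\Z)$ of $w_0$. The big Bruhat cell is open, so over $R_\m$ we have
$h=b\dot w_0u$, where $b\in B(R_\m)$ and $u\in U(R_\m)$ are trivial modulo $\m$.

Choose a simple root $\alpha$ with $q=\theta(h_\alpha)>0$. Then $q=2$ for $C_l$ and
$q=1$ otherwise. Let $V$ be the product of the root subgroups
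$x_{\theta-j\alpha}(R_\m)$, $0\le j\le q$. In the roots $\theta-j\alpha$ all simple
roots other than $\alpha$ have their maximal coefficients. Therefore $V$ is an
abelian group normalized by $B(R_\m)$ and by $x_{-\alpha}(R_\m)$.

The coordinates of $u^{-1}x_{-w_0\alpha}(t)u\in U(R_\m)$ are polynomials in $t$
without constant terms. Clearing denominators, we find $t\in I\smallsetminus\m$ for
which this element is the image of some $y\in U(R)\cap E(I)$. Put $c=[h,y]\in H$ and
$z=[c,x_\theta(t)]\in H$. Over $R_\m$ we have
$$c=b\,x_{-\alpha}(\pm t)\,b^{-1}y^{-1},$$
so the image of $z$ lies in $V$. Modulo $\m$ the element $z$ equals
$[x_{-\alpha}(\pm t),x_\theta(t)]$. Hence its coordinate at $\theta-q\alpha$ is a
unit of $R_\m$. If $q=2$, replace $z$ by $[x_\alpha(t),z]$. In both cases the image
of $z$ now lies in $x_{\theta-\alpha}(R_\m^*)\,x_\theta(R_\m)$.

Since $N_{\alpha,\theta-\alpha}=\pm q$ is invertible, there are
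$r,s\in R\smallsetminus\m$ such that the elements $[x_\alpha(sX),z]$ and
$x_\theta(rX)$ of $G(R[X])$ agree over $R_\m[X]$. They also agree at $X=0$. Thus
their values on a finite set of generators of $\Z[G]$ differ by polynomials without
constant terms, all annihilated by some $s'\notin\m$. Substituting $X=s't$ gives
$x_\theta(rs't)\in H$, and $rs't\notin\m$.
\end{proof}

\begin{lem}\label{Nilp}
Suppose that $I$ has zero annihilator and that $J$ is nonzero and nilpotent. Then
$x_\theta(r)\in H$ for some $r\ne0$.
\end{lem}

\begin{proof}
Let $\mf a=J^j$ be the last nonzero power of $J$. The map~\eqref{Log} identifies
$H\cap G(R,\mf a)$ with an $E(R,I)$-stable additive subgroup $V$ of
$\g'\otimes\mf a$.

We claim that $V\ne0$. This is clear if $j=1$, so let $j>1$. For $h\in H$ write
$h\equiv1+\xi_h\pmod{J^2}$. The coordinates of the $\xi_h$ generate $J$ modulo
$J^2$, and $IJ^j\ne0$. Hence $t\xi_h\ne0$ for some $h\in H$ and $t\in IJ^{j-1}$.
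There is a root $\alpha$ with $[t\xi_h,e_\alpha]\ne0$: use Lemma~\ref{Roots} if
$t\xi_h$ has a nonzero root coordinate, and a simple root otherwise. By
Lemma~\ref{Comm} this bracket corresponds to $[h,x_\alpha(t)]$, so it lies in $V$.

The operators $\Ad x_\alpha(t)-1$ with $\alpha>0$, $t\in I$ preserve $V$ and raise
the height. Therefore all of them kill some nonzero $v\in V$. Let $v'$ be the nonzero
homogeneous component of $v$ of the least height. Then $t[e_\alpha,v']=0$ for all
$t\in I$, whence $[e_\alpha,v']=0$, for all $\alpha>0$. It follows that the Cartan
part of $v'$ vanishes and, by Lemma~\ref{Roots}, that $v'_\mu=0$ for $\mu\ne\theta$.
So $v=v'=re_\theta$ with $r\ne0$.
\end{proof}

\begin{cor}\label{Crude}
There is $n$ such that $E(R,I^nJ)\le H$.
\end{cor}

\begin{proof}
Let $L_0$ be the largest ideal with $E(R,L_0)\le H$, and put
$L=\bigcup_j(L_0:I^j)$. As $R$ is Noetherian, $I^nL\subseteq L_0$ for some $n\ge1$.
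It suffices to show that $J\subseteq L$.

Assume the contrary and denote reduction modulo $L$ by a bar. Then $\bar J\ne0$ and
$\bar I$ has zero annihilator. If $\bar J$ is nilpotent, Lemma~\ref{Nilp} applies to
$\bar H$. Otherwise $\bar I\bar J$ is not nilpotent. The Jacobson radical of a
finitely generated ring is nilpotent, so in this case Lemma~\ref{Residue} applies.
Either way, by Lemma~\ref{Spread}, $\bar H$ contains the relative elementary group of
a nonzero ideal. The preimage $\mf q\supsetneq L$ of this ideal satisfies
$E(R,\mf q)\le H\,G(R,L)$.

Take commutators with $E(I^n)$. By~\eqref{Ident} and Lemmas~\ref{Known}(2)
and~\ref{Comm} we get $E(R,\mf qI^n)\le H\,G(R,L_0)$. Now take commutators with
$E(I)$. Since $[G(R,L_0),E(R)]\le E(R,L_0)\le H$, we get $E(R,\mf qI^{n+1})\le H$.
Hence $\mf q\subseteq L$, a contradiction.
\end{proof}

\section{Iterated brackets in the Lie algebra}\label{LieSec}

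For $h\in\Gad(R)$ define submodules of $\g_R$ by
$$W_1(h)=(\Ad h-1)\g_R,\qquad W_{j+1}(h)=[\g_R,W_j(h)].$$
For a field $k$ let $S_j\subseteq\Hom(\g'_k,\g_k)$ be the span of the products
$\ad x_j\cdots\ad x_1$ with $x_i\in\g_k$. It is a $\Gsc(k)$-submodule. Since $\g_k$
is perfect, $S_j\subseteq S_{j+1}$.

Our aim is to write multiples of $e_\theta$ as sums of brackets
$[e_\gamma,w^\gamma]$ in which $e_\gamma$ never meets $e_{-\gamma}$. To state this
as a surjectivity property, define sets of roots $\Sigma$ and $\Delta$ as follows.
If $m=4,5$, then $\Sigma=\{\theta\}$ and $\Delta$ consists of the roots of positive
degree. If $m=3$, then $\Sigma=\Delta=\Phi$. Put $F=\Z^\Delta\oplus\Z^\Sigma$ and
define $\pi:\g^\Sigma\to F$ by
$$
\pi\bigl((w^\gamma)_{\gamma\in\Sigma}\bigr)=
\Bigl(\bigl(\textstyle\sum_{\gamma\in\Sigma}[e_\gamma,w^\gamma]_\delta
\bigr)_{\delta\in\Delta},\ (w^\gamma_{-\gamma})_{\gamma\in\Sigma}\Bigr).
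$$
We shall prove the following two statements for a field $k$ and an admissible $m$.
\begin{enumerate}
\item[(A)] Composition with $\pi$ maps $(S_{m-1})^\Sigma$ onto $\Hom(\g'_k,F_k)$.
\item[(B)] $W_{m-1}(h)=\g_k$ for every $h\ne1$ in $\Gad(k)$.
\end{enumerate}
Both concern ranks of linear maps, so in the next three lemmas $k$ is algebraically
closed.

\begin{lem}\label{Span}
The $\Gsc(k)$-orbit of any $e_\mu$ spans $\g_k$. The $U(k)$-orbit of $e_\theta^*$
spans the dual space of $\g'_k$.
\end{lem}

\begin{proof}
A submodule of $\g_k$ or $\g'_k$ is a sum of its weight spaces and is stable under
$\ad\g_k$. So the first claim follows from Lemma~\ref{Roots}. The functional
$e_\theta^*$ is an eigenvector of $B^-$, and $UB^-$ is dense. Hence its $U(k)$-orbit
spans a $\Gsc(k)$-submodule. The annihilator of this submodule does not contain
$e_\theta$, so by Lemma~\ref{Roots} it contains no root vector. Then it lies in the
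Cartan part of $\g'_k$ and is killed by all roots. Thus it is zero.
\end{proof}

\begin{lem}\label{FourFive}
Statements {\rm(A)} and {\rm(B)} hold for $m=5$, and for $m=4$ if $2\ne0$ in $k$.
\end{lem}

\begin{proof}
Put $Y=\{v\in\g_k\mid v\otimes e_\theta^*\in S_{m-2}\}$. We claim that $Y$ contains
$e_{-\theta}$ and also $e_{-\beta}$ for a root $\beta$ with $\theta(h_\beta)\ne0$ in
$k$. If $2\ne0$, take $\beta=\theta$ and use
$(\ad e_{-\theta})^2=-2e_{-\theta}\otimes e_\theta^*$.

If $2=0$, then $m=5$ and $\Phi$ is simply laced or $G_2$. Take a long root $\beta$
of degree 1, so that $\theta(h_\beta)=1$. The weight $\theta+\beta$ has degree 3, so
in any expression of it as a sum of two elements of $\Phi\cup\{0\}$ one summand is
$\theta$. It follows that
$$
\ad e_{-\theta}\ad e_{-\beta}
=e_{-\beta}\otimes e_\theta^*+e_{-\theta}\otimes e_\beta^*.
$$
Composing on the left with $\ad h_\theta$ and with $\ad e_{\beta-\theta}$, we find
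$e_{-\beta}\otimes e_\theta^*$ and $e_{-\theta}\otimes e_\theta^*$ in $S_3$. The
claim is proved.

The space $[\g_k,Y]$ contains $e_{-\theta}$, $h_\beta$ and all root vectors of
degree $-1$. Hence $\pi$ maps it onto $F_k$, and
$F_k\otimes e_\theta^*\subseteq\pi\circ S_{m-1}$. Identify $F_k$ with
$[e_\theta,\g_k]$ by means of the basis consisting of the $e_\delta$,
$\delta\in\Delta$, and $h_\theta$. Then $\pi=\ad e_\theta$, which commutes with
$U(k)$. Now (A) follows from Lemma~\ref{Span}.

Let $h\ne1$. If $W_1(h)$ were central in $\g_k$, then $\Ad h$ would fix all brackets
and so would be trivial on $\g_k$. This is impossible, as $\Gad(k)$ is simple and
acts nontrivially. The kernel of $\g_k\to\g'_k$ is central, so some $v\in W_1(h)$
has a nonzero image $v'\in\g'_k$. For all $y\in\Gsc(k)$ we have
$$
e_\theta^*\bigl(\Ad(y)^{-1}v'\bigr)\,\Ad(y)e_{-\theta}
\in S_{m-2}v'\subseteq W_{m-1}(h).
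$$
By Lemma~\ref{Span} the coefficient is nonzero on a dense open set of $y$, and the
corresponding vectors $\Ad(y)e_{-\theta}$ span $\g_k$. This proves (B).
\end{proof}

For $m=3$ we need the spectrum of a Casimir operator. Suppose that $2\ne0$ in $k$,
that $\g_k=\g'_k$, and that the form $(\ ,\ )$ is nondegenerate. All this holds if
$d(\Phi)\ne0$ in $k$. Identify $a\otimes b\in\g_k\otimes\g_k$ with the operator
$\xi\mapsto(b,\xi)a$; symmetric tensors correspond to self-adjoint operators. For
dual bases $x_i$, $x^i$ put $\Omega=\sum_i\ad x^i\otimes\ad x_i$. Invariance of the
form gives
\begin{equation}\label{Omega}
\ad a\,\ad b=-\Omega(a\otimes b).
\end{equation}
The Casimir operator acts on the tensor square as $4h^\vee+2\Omega$. Its eigenvalues
on the symmetric square in characteristic zero are given by Vogel's parameters,
see~\cite[\S\S1,\,3]{LM}. In terms of $\Omega$ the result reads as follows:
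\emph{the eigenvalues of $\Omega$ on the symmetric tensors are $2$, $-2h^\vee$, and
the numbers $-\lambda$, with $\lambda$ taken from the table in Section~{\rm1}.} All
of them are units of $\Z[1/d(\Phi)]$.

\begin{lem}\label{Three}
Statements {\rm(A)} and {\rm(B)} hold for $m=3$ if $d(\Phi)\ne0$ in $k$.
\end{lem}

\begin{proof}
The restriction of $\Omega$ to the symmetric tensors is defined over $\Z[1/d(\Phi)]$
and has invertible determinant. By~\eqref{Omega}, $S_2$ contains all self-adjoint
operators. It also contains $\ad\g_k$.

(A) Put the operator $e_{-\gamma}\otimes b+b\otimes e_{-\gamma}$ in position
$\gamma$, and zero elsewhere. Its $e_{-\gamma}$-coordinate is the functional dual to
$b+b_{-\gamma}e_{-\gamma}$, which is arbitrary. So the map in (A) becomes surjective
after projection to $\Hom(\g_k,k^\Sigma)$. Let $Z$ be the span of the operators
$\ad e_\gamma\circ f$ with $\gamma\in\Phi$, $f\in S_2$ and $e_{-\gamma}^*\circ f=0$.
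It remains to show that $Z$ contains $e_\gamma\otimes\g_k$ for all $\gamma$.

If $a_{-\gamma}=b_{-\gamma}=0$, then
$$[e_\gamma,a]\otimes b+[e_\gamma,b]\otimes a\in Z.$$
Taking $a=b\in\mf h_k$ with $\gamma(a)\ne0$, we get
$e_\gamma\otimes\mf h_k\subseteq Z$ for all $\gamma$. Taking $a=h_\gamma$ and
$b=e_\mu$, we then get $e_\gamma\otimes e_\mu\in Z$ for $\mu\ne-\gamma$. Only the
projectors $P_\beta$ are left.

If $\gamma=\beta+\beta'$, the choice $a=e_{-\beta'}$, $b=e_{-\beta}$ gives
$c(P_\beta-P_{\beta'})\in Z$, where $c=([e_\gamma,e_{-\beta'}],e_{-\beta})\ne0$.
Further, the operator
$f=\ad e_{-\theta}-e_{-\theta}\otimes h_\theta-h_\theta\otimes e_{-\theta}$
satisfies $e_{-\theta}^*\circ f=0$, and
\begin{equation}\label{Diag}
\ad e_\theta\circ f=4P_\theta+\sum_{\beta(h_\theta)=1}P_\beta\in Z.
\end{equation}
Join two roots by an edge if their sum is a root. We have seen that $P_\beta$ modulo
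$Z$ is constant on the components of this graph. As $\Phi$ is irreducible, every root
is connected to $\theta$ or to $-\theta$. If $\Phi\ne A_2$, then $\Phi$ contains
$B_2$, $G_2$ or $A_3$, and there some root is connected to its negative. In the first
two cases use the short roots, and in the third one use the path
$$
\epsilon_1-\epsilon_2,\ \epsilon_2-\epsilon_3,\ \epsilon_3-\epsilon_4,\
\epsilon_4-\epsilon_2,\ \epsilon_2-\epsilon_1.
$$
So the graph is connected, and~\eqref{Diag} gives $2h^\vee P_\theta\in Z$, where
$2h^\vee\ne0$ in $k$. If $\Phi=A_2$, then~\eqref{Diag} and its analog for $-\theta$
give $4P_{\pm\theta}+2P_{\mp\theta}\in Z$, and the determinant 12 is nonzero in $k$.
In both cases all $P_\beta$ lie in $Z$.

(B) The set of $h$ with $W_2(h)\ne\g_k$ is closed and stable under conjugation.
Suppose that it contains $h\ne1$. We may assume that $h=tu$ with $t\in T(k)$,
$u\in U(k)$. If $t\ne1$, the set contains $t$, which is a limit of $T$-conjugates of
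$h$. If $t=1$, it contains some $x_\alpha(c)$ with $c\ne0$. Indeed, choose $\alpha$
on an extremal ray of the cone spanned by the roots that occur in $u$, and contract
$u$ by a cocharacter that vanishes on $\alpha$ and is positive on the other such
roots. So it suffices to prove (B) for these two kinds of elements.

For $t\ne1$ the space $W=W_1(t)$ is a nonzero sum of root spaces. It is complementary
to the fixed subalgebra of $t$ and is normalized by it. Hence $W+[W,W]$ is an ideal,
which equals $\g_k$ by Lemma~\ref{Roots}. It lies in $W_2(t)$ because
$W=[\mf h_k,W]$.

The operator $\Ad x_\alpha(c)-1$ is the product of $c\ad e_\alpha$ and a unipotent
operator commuting with it, since the denominators of the exponential series are
invertible. Thus $W_2(x_\alpha(c))=[\g_k,[\g_k,e_\alpha]]=S_2e_\alpha$. This is all of
$\g_k$, as $S_2$ contains all self-adjoint operators.
\end{proof}

Nakayama's lemma carries these results over to rings.

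\begin{cor}\label{Brackets}
Let $m$ be admissible for $R$, and let $h\in\Gad(R)$ have upper level $J$. For every
$r\in J$ there are $w^\gamma\in W_{m-1}(h)$, $\gamma\in\Sigma$, such that
$$
w^\gamma_{-\gamma}=0\quad\text{and}\quad
\sum_{\gamma\in\Sigma}[e_\gamma,w^\gamma]=re_\theta.
$$
Moreover, $W_j(h)=J\g_R$ for all $j\ge m$.
\end{cor}

\begin{proof}
Clearly $W_j(h)\subseteq J\g_R$ for all $j$. The first claim follows once we know that
the submodule $M=\pi\bigl(W_{m-1}(h)^\Sigma\bigr)$ is all of $F\otimes J$. Since $J$
is finitely generated, it suffices to show that $M$ maps onto $F\otimes J/\m J$ for
every maximal ideal $\m$. Put $k=R/\m$.

If $J\not\subseteq\m$, then $J/\m J=k$ and $h$ is nontrivial modulo $\m$. By (B) the
image of $M$ is $\pi(\g_k^\Sigma)$, which is $F_k$ by (A). If $J\subseteq\m$, write
$h\equiv1+\xi\pmod{\m J}$. The coordinates of $\xi$ span $J/\m J$, and
$(\Ad h-1)x\equiv-[x,\xi]\pmod{\m J}$. By (A) the image of $M$ consists of the values
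of all maps from $\Hom(\g'_k,F_k)$ on $\xi$, and these fill $F\otimes J/\m J$.

Applying the first claim to the conjugates of $h$, we see that $W_m(h)$ contains
$J\Ad(y)e_\theta$ for all $y\in E(R)$. The span of the vectors $\Ad(y)e_\theta$
contains the long root vectors, and hence $\mf h$ by~\eqref{sl2}. It also contains
every short root vector $e_\gamma=(1-\Ad x_\gamma(1))h_\beta$, where $\beta$ is a long
root with $\gamma(h_\beta)=1$. So $W_m(h)=J\g_R$. The case $j>m$ follows because
$\g_R$ is perfect.
\end{proof}

\section{Proof of the relative normal structure theorem}

One more lemma is needed to evaluate the last commutator.

\begin{lem}\label{Last}
Let $G=\Gsc$, let $\mf a\subseteq I$ be ideals, and put $D=[G(R,\mf aI),E(R,I)]$.
Suppose that $c\in G(R,\mf a)$ and $c\equiv1+w\pmod{\mf aI}$, where $w_{-\gamma}=0$.
Then for all $s\in I$
$$
[x_\gamma(s),c]\in
\prod_{\delta\in\Phi}x_\delta\bigl(s[e_\gamma,w]_\delta\bigr)\cdot D.
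$$
All these elements lie in $E(R,I)\cap G(R,\mf aI)$, which is abelian modulo $D$.
\end{lem}

\begin{proof}
The group $D$ is normalized by $E(R)$, and
$E(R,\mf aI^2)\le D\le E(R,\mf aI)$ by Lemma~\ref{Known}. Thus $E(R)$ acts on
$Q=\bigl(E(R,I)\cap G(R,\mf aI)\bigr)/D$. The subgroup $E(R,I)$ acts trivially, so
$Q$ is abelian. For $v\in\mf aI\g_R$ with zero Cartan part, let $\varepsilon(v)\in Q$
be the class of $\prod_\delta x_\delta(v_\delta)$. The map $\varepsilon$ is additive.

By~\eqref{Ident} and Lemma~\ref{Comm}, the map $c\mapsto[x_\gamma(s),c]D$ is a
homomorphism $E(R,\mf a)\to Q$. It is trivial on $E(R,\mf a)\cap G(R,\mf aI)$, so
through~\eqref{Log} it defines an additive map $\psi:\mf a\g_R\to Q$. Any $c$ as in
the statement has the form $c_0c_1$ with $c_0\in E(R,\mf a)$ and
$c_1\in G(R,\mf aI)$. Then $[x_\gamma(s),c]D=[x_\gamma(s),c_0]D=\psi(w)$. So we have
to prove that
\begin{equation}\label{Psi}
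\psi(w)=\varepsilon(s[e_\gamma,w])\quad\text{if }w_{-\gamma}=0.
\end{equation}

Let $a\in\mf a$. For $w=ae_\delta$, $\delta\ne-\gamma$, this is the Chevalley
commutator formula, whose higher terms lie in $E(\mf aI^2)$. Next, let
$\alpha\ne\pm\gamma$ be a root with $\alpha+\gamma\notin\Phi$, and put
$u=x_\alpha(1)$. This element commutes with $x_\gamma(s)$ and fixes $e_\gamma$, and
so $\psi(\Ad(u)w)={}^u\psi(w)$. By the Chevalley formula we also have
${}^u\varepsilon(be_\mu)=\varepsilon(\Ad(u)be_\mu)$ for $b\in\mf aI$ and
$\mu\ne-\alpha$, since the terms that are not linear in $b$ lie in $D$.
Hence~\eqref{Psi} for $ae_{-\alpha}$ implies~\eqref{Psi} for $a\Ad(u)e_{-\alpha}$.
By~\eqref{sl2} it then holds for $ah_\alpha$.

It remains to see that such coroots span $\mf h$. If one of the roots $\alpha,\gamma$
is long, then $\gamma+\alpha$ and $\gamma-\alpha$ cannot both be roots. For a short
$\gamma$ we thus obtain the coroots of all long roots. For a long $\gamma$ we obtain
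all $h_\alpha$ with $\alpha\ne\pm\gamma$. These span $\mf h$, because $\Phi$ is
irreducible of rank at least 2.
\end{proof}

\begin{thm}\label{Main}
Let $G$ be a Chevalley--Demazure group scheme of type $\Phi$, where $\Phi$ is reduced,
irreducible and of rank at least $2$, and let $R$ be a commutative ring satisfying
Condition~\ref{Const}. Let $I$ be an ideal of $R$, let $H\le G(R)$ be normalized by
$E(R,I)$, and let $J$ be the upper level of $H$. Then
$$E(R,I^mJ)\le[H,E(R,I)]\le H\le C(R,J)$$
for $m=5$. The same holds for $m=4$ if $2\in R^*$, and for $m=3$ if
$d(\Phi)\in R^*$.
\end{thm}

\begin{proof}
Only the first inclusion needs proof. Let $H'$ be the image of $H$ in $\Gad(R)$. From
now on $G$ and $E$ refer to $\Gsc$. Put $N=[H',E(R,I)]\le G(R)$. This group is
normalized by $E(R,I)$ and maps onto the commutator subgroup in the statement. So it
suffices to show that $E(R,I^mJ)\le N$. We first prove that
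\begin{equation}\label{Goal}
x_\theta(I^mJ)\subseteq N
\end{equation}
for every subgroup $H'\le\Gad(R)$ of upper level $J$ that is normalized by the image
of $E(R,I)$.

An element of $I^mJ$ involves finitely many elements of $R$, $I$ and $H'$. Take a
sufficiently large finitely generated subring $R_0$, and replace $R$, $I$, $H'$ by
$R_0$, $I\cap R_0$, $H'\cap\Gad(R_0)$. Thus in proving~\eqref{Goal} we may assume
that $R$ is finitely generated. By Corollary~\ref{Crude} and Lemma~\ref{Known}(2)
there is $n\ge m$ with $E(R,I^nJ)\le N$.

Put $W_j=\sum_{h\in H'}W_j(h)$. We claim that for $j\ge1$ and $w\in I^jW_j$ there is
an element
\begin{equation}\label{Approx}
c\in N\cap G(R,I^jJ)\quad\text{with}\quad c\equiv1+w\pmod{I^{j+1}J}.
\end{equation}
The vectors $w$ for which $c$ exists form an additive group. Given $x\in I\g_R$,
choose $y\in E(R,I)$ with $y\equiv1+x\pmod{I^2}$. By Lemma~\ref{Comm} the element
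$[h,y]$ serves for $(\Ad h-1)x$, which settles the case $j=1$. By the same lemma, if
$c$ serves for $w\in I^jW_j$, then $[c,y]$ serves for $[w,x]$. The claim follows by
induction.

For $j\ge m$ we have $W_j=J\g_R$ by Corollary~\ref{Brackets}. Hence~\eqref{Approx}
gives $G(R,I^jJ)\subseteq N\,G(R,I^{j+1}J)$, and therefore
$G(R,I^mJ)\subseteq N\,G(R,I^nJ)$. Since $[G(R,I^nJ),E(R)]\le E(R,I^nJ)\le N$,
formula~\eqref{Ident} yields
$$D=[G(R,I^mJ),E(R,I)]\le N.$$

Let $s\in I$, $t\in I^{m-1}$, and let $r$ belong to the upper level of some
$h\in H'$. Take vectors $w^\gamma$ as in Corollary~\ref{Brackets}. By~\eqref{Approx}
there are $c_\gamma\in N\cap G(R,I^{m-1}J)$ with
$c_\gamma\equiv1+tw^\gamma\pmod{I^mJ}$. Lemma~\ref{Last} with $\mf a=I^{m-1}J$ shows
that
$$\prod_{\gamma\in\Sigma}[x_\gamma(s),c_\gamma]\in x_\theta(str)\,D.$$
The left-hand side lies in $N$, so $x_\theta(str)\in N$. The products $str$ generate
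$I^mJ$ additively, and~\eqref{Goal} is proved.

Now let $R$ be arbitrary again. For $z\in E(R)$ the group ${}^zH'$ satisfies the same
hypotheses as $H'$, with the same $J$. By~\eqref{Goal} the group
$\bigcap_{z\in E(R)}{}^zN$ contains $x_\theta(I^mJ)$. It is normalized by $E(R)$, so
it contains $E(R,I^mJ)$ by Lemma~\ref{Known}(3).
\end{proof}

For $I=R$ we recover the main theorem of~\cite{Step}; the ideal is then unique because
$E(R,\mf a)$ has upper level $\mf a$. The proof uses only the image of $H$ in the
adjoint group, so it applies equally to $\mathrm{GL}_n(R)$, $n\ge3$. The usual
induction gives a description of subnormal subgroups.

\begin{cor}
Let $m$ be admissible for $R$, and let
$H=H_n\trianglelefteq\dots\trianglelefteq H_0$, where $E(R)\le H_0\le G(R)$. If $J$
is the upper level of $H$, then
$$E\bigl(R,J^{(m^n-1)/(m-1)}\bigr)\le H\le C(R,J).$$
\end{cor}

\begin{proof}
The upper level of each $H_i$ contains $J$. If $E(R,J^e)\le H_i$, then
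Theorem~\ref{Main} gives $E(R,J^{me+1})\le H_{i+1}$. Start with $e=0$.
\end{proof}

\section{Sharpness of the exponents}

Let $k$ be a field satisfying Condition~\ref{Const}. Denote by $m(G,k)$ the least $m$
such that the relative normal structure of $G(R)$ is standard with exponent $m$ for
all $k$-algebras $R$. Put $\mf l=\Lie(G)_k$. In this section $S_j\subseteq\End(\mf l)$
is the span of the products of $j$ operators $\ad x$, $x\in\g_k$. As before,
$S_j\subseteq S_{j+1}$.

\begin{lem}\label{Necessary}
If $m\ge1$ and $m\ge m(G,k)$, then $P_\theta\in S_m$. If in addition
$\g_k=\mf l=\g'_k$, then $S_m=\End(\mf l)$.
\end{lem}

\begin{proof}
Put $R_0=k[t_1,\dots,t_m]/(t_1^2,\dots,t_m^2)$ and $R=R_0\oplus M$, where
$M=R_0\otimes\mf l^*$ and $M^2=0$. Let $I$ be the ideal generated by the $t_i$. For
$X\subseteq\{1,\dots,m\}$ write $t_X=\prod_{i\in X}t_i$. The group $G(R,M)$ is the
additive group of $\mf l\otimes M=R_0\otimes\End(\mf l)$. An element of $G(R)$ acts
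on it as left multiplication by $\Ad y$, where $y$ is its image in $G(R_0)$. Consider
the subring
$$
H=k\cdot1\oplus\bigoplus_{X\ne\varnothing}t_XS_{|X|}
\subseteq R_0\otimes\End(\mf l)
$$
as a subgroup of $G(R,M)$.

The image of $E(R,I)$ in $G(R_0)$ is generated by the elements
$y={}^zx_\alpha(at_X)$ with $z\in E(R_0)$, $a\in k$, $X\ne\varnothing$. Since
$t_X^2=0$, we have $\Ad y=1+at_X\ad(\Ad(z)e_\alpha)\in H$. Hence $H$ is normalized
by $E(R,I)$.

Suppose that $E(R,I^mJ)\le H\le C(R,J)$. The $e_\theta$-coordinate of the identity
operator $1\in H$ is $e_\theta^*\in M$, so $e_\theta^*\in J$. Therefore $H$ contains
$x_\theta(t_1\cdots t_me_\theta^*)$, which corresponds to $t_1\cdots t_mP_\theta$.
This means that $P_\theta\in S_m$.

For the second claim we may extend scalars to the algebraic closure. By
Lemma~\ref{Span} the $U$-conjugates of $P_\theta$ span $e_\theta\otimes\mf l^*$, and
the $\Gsc$-conjugates of this space span $\End(\mf l)$.
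\end{proof}

\begin{thm}\label{Sharp}
Let $k$ be a field of characteristic $p\ge0$ satisfying Condition~\ref{Const}. Then
$$
m(G,k)=\begin{cases}
3,&\text{if $p$ does not divide $d(\Phi)$, in particular if $p=0$},\\
4,&\text{if $p$ is odd and divides $d(\Phi)$},\\
5,&\text{if $p=2$ and $\Phi$ is not of type $A_{2j}$}.
\end{cases}
$$
If $p=2$ and $\Phi=A_{2j}$, then $3\le m(G,k)\le5$.
\end{thm}

\begin{proof}
The upper bounds are given by Theorem~\ref{Main}. For the lower bounds we use
Lemma~\ref{Necessary}.

Suppose that $p\nmid d(\Phi)$, or that $p=2$ and $\Phi=A_{2j}$. Then
$\g_k=\mf l=\g'_k$. With $n=\dim\mf l\ge8$ we have $\dim S_2\le n+n(n+1)/2<n^2$, so
$m(G,k)>2$.

The trace on $\mf l$ of a product of operators $\ad x$, $x\in\g$, is the reduction of
an integer that can be computed in characteristic zero. There the operators $\ad x$
are skew-adjoint. Hence $\tr(\ad x\ad y\ad z)=-\tr(\ad y\ad x\ad z)$, which gives
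\begin{equation}\label{Trace}
\tr(\ad x\ad y\ad z)=h^\vee\,([x,y],z).
\end{equation}

Let $p$ be an odd prime divisor of $d(\Phi)$. If $p\mid h^\vee$, then
by~\eqref{Trace} the trace vanishes on $S_3$, while $\tr P_\theta=1$. If
$p\nmid h^\vee$, then either $\Phi=B_l,C_l,D_l$, or $p=5$ and $\Phi=F_4,G_2$. In
these cases $\g_k=\mf l=\g'_k$, the form is nondegenerate, and one of the numbers
$\lambda$ vanishes in $k$. So the restriction of $\Omega$ to the symmetric tensors is
not surjective. The sum of $\ad x\ad y\ad z$ and its adjoint is
$\ad x\ad y\ad z-\ad z\ad y\ad x$, which lies in $S_2$. Hence a self-adjoint element
of $S_3$ lies in $S_2$. Symmetrizing once more and using~\eqref{Omega}, we see that
it is the image under $\Omega$ of a symmetric tensor. Thus $S_3\ne\End(\mf l)$. In
both cases $m(G,k)>3$.

Finally, let $p=2$ and $\Phi\ne A_{2j}$. Then $\Phi$ is one of $A_{n-1}$ with $n$
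even, $D_l$, $E_l$, $G_2$, and $h^\vee$ is even. To get $m(G,k)>4$ it suffices to
show that $\tau=\tr(\ad x_1\cdots\ad x_4)$ is even for all $x_i\in\g$. This trace is
invariant under cyclic shifts and under reversal. So the 24 permutations of the $x_i$
give three values $\tau_1,\tau_2,\tau_3$, each taken eight times. By~\eqref{Trace} a
transposition of neighbors changes the trace by a multiple of $h^\vee$. Therefore
$$\tau\equiv\tau_1+\tau_2+\tau_3=3\sigma(x_1,\dots,x_4)\pmod2,$$
where $\sigma$ is the symmetric multilinear form with
$\sigma(x,x,x,x)=\tr(\ad x)^4$. We use the classical identities
$$
\tr(\ad x)^4=\begin{cases}
2n\tr x^4+6(\tr x^2)^2&\text{for }A_{n-1},\\
(2l-8)\tr x^4+3(\tr x^2)^2&\text{for }D_l,\\
(h^\vee+6)(x,x)^2&\text{for }E_l\text{ and }G_2,
\end{cases}
$$
where the traces on the right are taken in the natural representation. The first two
are checked on diagonal matrices. The third holds because these algebras have no
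basic invariant of degree 4; the constant is found by putting $x=h_\theta$.

Three times the polarization of the square of a quadratic form is the sum, over the
three pairings of the $x_i$, of the products of values of its bilinear form. Three
times the polarization of $\tr x^4$ is half the sum of the traces of the products of
the $x_i$ in the six cyclic orders. For $D_l$ these six traces are equal in pairs, and
$\tr(xy)=2(x,y)$. Since $n$, $2l-8$ and $h^\vee+6$ are even, $3\sigma$ is even in
every case.
\end{proof}

\end{document}
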